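\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Hess}{{\rm Hess}\,}
\newcommand{\CD}{{\sf CD}}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}

\title[The Gaussian volume bound for weighted surfaces]{The sharp Gaussian volume bound and a Cohn-Vossen inequality for weighted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether Bishop's volume inequality has a Gaussian counterpart under the $\CD(K,\infty)$ condition. We prove that the mass of a complete $\CD(K,\infty)$ plane is at most $2\pi/K$ times the supremum of its density, with equality for the Gaussian. The corresponding statement is false in every dimension $n\ge3$. The bound on surfaces follows from a sharp Cohn-Vossen inequality for the weighted area, which covers the conditions $\CD(K,N)$ for all $N\le 1$ and $N\ge 2$ and requires no control on the oscillation or the gradient of the potential.
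\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the total mass of a weighted manifold with positive Bakry--\'Emery curvature. We ask whether Gaussian space has the largest mass once the density is normalized to have supremum one, and we determine the dimensions in which it does (Theorem \ref{thm:bishop}). We first recall the setting; a general reference is \cite{BGL}.

Bishop's inequality says that the unit sphere has the largest volume among complete $n$-manifolds with $\Ric\ge n-1$. Consider now a complete manifold $(M^n,g)$ with the measure $\mu=\rho\,{\rm Vol}_g$, where $\rho=e^{-V}$ is smooth, and assume the $\CD(K,\infty)$ condition
\[
\Ric+\Hess V\ge Kg,\qquad K>0.
\]
Gaussian space is the model for the isoperimetric, logarithmic Sobolev and spectral gap inequalities in this class. The mass $\mu(M)$ is known to be finite \cite{Morgan,WW}, but the estimates in those papers depend on the geometry near a base point, or on bounds for $|V|$ or for its radial derivative. Some normalization is unavoidable, since a constant can be added to $V$. In Euclidean space, a Taylor expansion at the minimum point of $V$ gives
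\begin{equation}\label{eq:gauss}
\mu(M)\le\Big(\frac{2\pi}{K}\Big)^{n/2}\sup_M\rho ,
\end{equation}
with equality for the Gaussian. On a curved manifold this argument is not available, because $V$ need not be convex and the volume of balls may grow faster than in $\R^n$.

There is nevertheless a reason to expect \eqref{eq:gauss}. Motivated by Caffarelli's contraction theorem \cite{Caf}, E.~Milman tentatively conjectured that if $M$ is diffeomorphic to $\R^n$, then $\mu/\mu(M)$ is the image of the Gaussian measure of covariance $K^{-1}{\rm Id}$ under a $1$-Lipschitz map $S$ \cite[Conjecture $2^*$]{Milman}. Comparing small balls around $0$ and $S(0)$ would then give \eqref{eq:gauss}. The conjecture was recently disproved by Aryan for $n\ge4$ \cite{Aryan}. Dudarov and Mikulincer then found a weighted plane that is not even a Lipschitz image of the two-dimensional Gaussian \cite{DM}. This leaves two questions.
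\begin{enumerate}[label=\roman*)]
\item \textit{Volume comparison}: does \eqref{eq:gauss} hold, even though the contraction need not exist?
\item \textit{Total curvature}: on surfaces, Bishop's inequality is a consequence of the Gauss--Bonnet formula. Is there a weighted inequality that plays the same role?
\end{enumerate}
We have not seen i) singled out as a conjecture, and to our knowledge it was undecided for surfaces. Our first result answers it.

\begin{theorem}[Gaussian volume bound]\label{thm:bishop}
Let $K>0$. Inequality \eqref{eq:gauss} holds for all complete $\CD(K,\infty)$ weighted manifolds diffeomorphic to $\R^n$ if and only if $n\le2$. In particular, every complete $\CD(K,\infty)$ plane satisfies
\[
\mu(M)\le\frac{2\pi}{K}\,\sup_M\rho .
\]
\end{theorem}

The constant $2\pi/K$ is attained by the Gaussian plane, and also by an infinite-dimensional family of curved planes (Example 1 in Section \ref{sec:opt}). The failure for $n\ge3$ is elementary (Example 2). The substance of the theorem is the case $n=2$, which we deduce from an answer to question ii). On a surface with Gauss curvature $\cK$, set
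\[
\Ric_V^1\coloneqq \cK g+\Hess V+\d V\otimes\d V .
\]
This tensor dominates the $N$-Bakry--\'Emery tensors for all $N\le1$ and $N\ge2$, so a lower bound on it is the weakest of the corresponding curvature-dimension conditions.

\begin{theorem}[Cohn-Vossen inequality for weighted surfaces]\label{thm:main}
Let $(M,g)$ be a connected surface which is either complete without boundary, or compact with smooth boundary of geodesic curvature $k\ge0$. Let $\rho=e^{-V}$ be smooth and bounded above, and suppose that $\Ric^1_V\ge\kappa g$ for a continuous function $\kappa>0$. Then $M$ is a plane, a disc, a sphere or a projective plane, and
\begin{equation}\label{eq:main}
\int_M\kappa\,\d\mu+\int_{\partial M}k\rho\,\d s\le 2\pi\chi(M)\,\sup_M\rho .
\end{equation}
\end{theorem}

For $V=0$ and $\kappa=\cK$ this is the inequality of Gauss--Bonnet and Cohn-Vossen \cite{CV} in positive curvature. The positivity of $\kappa$ cannot be dropped, even on closed surfaces (Example 3).

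The closest earlier results are the following. The Gauss--Bonnet formulas for surfaces with density in \cite{CHH,CM,KW} integrate a traced curvature against the \emph{unweighted} area. As observed by Kennard and Wylie \cite{KW}, they show that a closed $\CD(K,\infty)$ surface has area at most $4\pi/K$, and this gives \eqref{eq:main} with $\kappa=K$ for such surfaces. They do not give the bound on the plane, where the unweighted area may be infinite. Kennard and Wylie also point out that these formulas do not seem to apply to $\Ric^1_V$. That tensor was studied by Wylie \cite{Wylie}, whose weighted Synge theorem contains the topological part of Theorem \ref{thm:main} for closed surfaces. Wylie and Yeroshkin \cite{WY} proved a sharp volume comparison for it in all dimensions. On surfaces, their result concerns the measure $e^{-3V}\d A$ under the hypothesis $\Ric_V^1\ge Ke^{-4V}g$, and the Gaussian plane is not extremal for it.

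\begin{remark}
We do not classify the equality cases in \eqref{eq:main}. We also make no claim about the optimal replacement for \eqref{eq:gauss} when $n\ge3$.
\end{remark}

\medskip
\noindent\textbf{Strategy}
\medskip

The main case is that of a convex disc with $\rho\le1$. We move its boundary inward by parallel curves, as in the classical work of Fiala and Hartman \cite{Fiala,Hartman}, but we measure distance in the conformal metric $h=\rho^2g$. The link between $h$ and $\Ric^1_V$ is known from \cite{Wylie}. The parallel curves remain convex for $g$, and their weighted curvature increases at least by the integral of $\kappa\,\d\mu$ over the region they sweep. This gives a one-dimensional estimate along each normal geodesic.

It remains to bound the total weighted curvature that the geodesics carry to the cut locus. The weight varies along the cut locus, so the usual count of turning angles does not apply. The new ingredient is a corrected angle. If two minimizing geodesics meet at $x$ with angle $\alpha\le\pi$, we show that the geodesics between them carry at most
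\[
\Theta=2\arctan\big(\rho(x)\tan(\alpha/2)\big).
\]
The derivative of $V$ cancels in the first variation of $\Theta$ along the cut locus. Moreover, $\Theta$ is superadditive in $\alpha$, which handles branch points. We argue with a minimal counterexample, so no regularity of the cut locus is needed. Finally, at a point farthest from the boundary there are two or three such angles that add up to $2\pi$.

\section{Preliminaries}

\subsection{Weighted length}\label{sec:length}
Angles, norms, curvatures and the connection $\nabla$ always refer to $g$. The length of a curve for $h=\rho^2g$ is $\int\rho\,\d s$. If $T$ is its unit tangent and $\nu$ a unit normal, the curve is an $h$-geodesic, up to parametrization, exactly when
\begin{equation}\label{eq:geod}
\nabla_TT=-V_\nu\,\nu,\qquad V_\nu\coloneqq\d V(\nu).
\end{equation}
Suppose that such a geodesic, parametrized by $h$-arclength $t\in[0,L]$, meets the boundary of the surface orthogonally at both ends. The second variation of $h$-length in the direction $\phi\nu$, among curves with ends on the boundary, is
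\begin{equation}\label{eq:second}
\int_0^L\big(\rho^2\dot\phi^2-\Ric^1_V(\nu,\nu)\,\phi^2\big)\d t-\sum_{t\in\{0,L\}}\rho k\phi^2 .
\end{equation}
This is the free boundary second variation formula of \cite{CR} in the case of curves; the term $V_\nu^2$ is the squared geodesic curvature given by \eqref{eq:geod}.

We call a region with piecewise smooth boundary \emph{convex} if $k\ge0$ on the smooth part of the boundary and all corners have interior angle in $(0,\pi)$.

\subsection{Distance from the boundary}\label{sec:dist}
Let $D$ be a compact convex disc. We orient it and parametrize $\Gamma=\partial D$ counterclockwise by $g$-arclength $z$. For a smooth point $z$, let $t\mapsto F(z,t)$ be the inward normal $h$-geodesic, parametrized by $h$-arclength. Let $u$ be the $h$-distance from $\Gamma$. A \emph{foot} of $x$ is a point of $\Gamma$ that realizes $u(x)$. The \emph{cut time} is
\[
c(z)\coloneqq\sup\{t:\ u(F(z,t))=t\}\in(0,\infty).
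\]
We use the following standard facts (see for instance \cite{Sakai,SST}).
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $z$ is a foot of an interior point $x$, then $z$ is not a corner and $x=F(z,u(x))$. Limits of feet are feet, so $c$ is upper semicontinuous at smooth points.
\item\label{F2} For $0\le t<c(z)$, the differential of $F$ at $(z,t)$ is invertible and $z$ is the only foot of $F(z,t)$.
\item\label{F3} $F$ maps $\{0<t<c(z)\}$ injectively onto a subset of $D$ of full measure.
\item\label{F4} At a maximum point of $u$, the tangent vectors of the minimizing geodesics from $\Gamma$ do not lie in an open half-plane.
\end{enumerate}

\section{Parallel curves on weighted surfaces}

The computation in this section is local, and applies to the normal $h$-geodesics issuing to the left of any smooth curve. Put $T=\rho\,\partial_tF$, and choose $\nu$ so that $(\nu,T)$ is a positive orthonormal frame along $F$. By the Gauss lemma, $\partial_zF=J\nu$ for a smooth function $J$. Define
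\[
\omega\coloneqq\langle\nabla_z\nu,T\rangle,\qquad \Phi\coloneqq\rho\,\omega,\qquad Q\coloneqq\Ric^1_V(\nu,\nu).
\]
Where $J>0$, the parallel curve $F(\cdot,t)$ has geodesic curvature $\omega/J$. All these functions are smooth at focal points too.

\begin{lemma}\label{lem:ode}
We have $J(z,0)=1$, $\Phi(z,0)=\rho k$ and $F^*(\rho\,\d A)=J\,\d z\wedge\d t$. Moreover,
\begin{gather}
\langle\nabla\nu,T\rangle=\omega\,\d z+\rho^{-1}V_\nu\,\d t,\label{eq:conn}\\
\partial_tJ=-\rho^{-2}\Phi,\qquad \partial_t\Phi=QJ.\label{eq:ode}
\end{gather}
\end{lemma}

\begin{proof}
The first three assertions follow from the definitions, and \eqref{eq:conn} follows from \eqref{eq:geod}. Taking the $\nu$-component of $\nabla_t(J\nu)=\nabla_z(\rho^{-1}T)$ gives $\partial_tJ=-\omega/\rho$.

The exterior derivative of the form \eqref{eq:conn} is $-\cK\,F^*\d A=-\cK\rho^{-1}J\,\d z\wedge\d t$. Hence
\[
\partial_t\omega=\rho^{-1}\cK J+\partial_z(\rho^{-1}V_\nu).
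\]
We have $\partial_z(\rho^{-1})=\rho^{-1}JV_\nu$ and $\partial_zV_\nu=J\,\Hess V(\nu,\nu)+\omega V_T$. Therefore
\[
\rho\,\partial_t\omega=QJ+\omega V_T .
\]
Since $\partial_t\rho=-V_T$, this is the second equation in \eqref{eq:ode}.
\end{proof}

We return to a convex disc $D$, on which $\Ric^1_V\ge\kappa g$ with $\kappa>0$. For smooth points $z\in\Gamma$ set
\[
\Psi(z)\coloneqq\Phi(z,c(z)).
\]

\begin{lemma}\label{lem:psi}
The function $\Psi$ is positive, bounded and upper semicontinuous, and
\begin{equation}\label{eq:flux}
\int_D\kappa\,\d\mu+\int_\Gamma k\rho\,\d s\le\int_\Gamma\Psi\,\d z .
\end{equation}
\end{lemma}

\begin{proof}
By \ref{F2}, $J>0$ for $t<c(z)$. Thus $\Phi(z,\cdot)$ is increasing on $[0,c(z)]$, and
\[
\Psi(z)\ge\rho k+\int_0^{c(z)}\kappa J\,\d t>0 .
\]
Integrating in $z$ and using \ref{F3} gives \eqref{eq:flux}. Boundedness holds because \eqref{eq:ode} is a linear system with bounded coefficients and bounded initial data, and $c\le\max u$. Finally, if $z_j\to z$ and $c(z_j)\to t$, then $t\le c(z)$ by \ref{F1}. So $\Psi(z_j)\to\Phi(z,t)\le\Psi(z)$.
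\end{proof}

\section{The Cohn-Vossen inequality and the volume bound}

\subsection{Convex discs}
In this subsection we prove the following estimate.

\begin{proposition}\label{prop:disc}
Let $D$ be a compact convex disc with $\Ric^1_V\ge\kappa g$, where $\kappa>0$ is continuous. Then
\[
\int_D\kappa\,\d\mu+\int_{\partial D}k\rho\,\d s\le2\pi\max_D\rho .
\]
\end{proposition}

Adding a constant to $V$, we assume that $\max_D\rho=1$. By \eqref{eq:flux}, it is enough to show that $\int_\Gamma\Psi\le2\pi$.

A \emph{wedge} $W=(x;z_1,z_2)$ consists of an interior point $x$ and two distinct feet $z_1,z_2$ of $x$. By \ref{F2}, $c(z_1)=c(z_2)=u(x)$, and the minimizing geodesics $\gamma_1,\gamma_2$ from $z_1,z_2$ meet only at $x$. Let $I(W)$ be the counterclockwise arc from $z_1$ to $z_2$. Together with $\gamma_1$ and $\gamma_2$, it bounds a closed disc $\Omega(W)$. Write $T_i,\nu_i,J_i,\omega_i$ for the values at $(z_i,u(x))$. The interior angle $\alpha(W)\in(0,2\pi)$ of $\Omega(W)$ at $x$ is the oriented angle from $T_1$ to $T_2$.

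For $\alpha\in[0,2\pi]$ and $r\in(0,1]$ define
\[
\Theta(\alpha,r)\coloneqq2\arg\Big(\cos\frac\alpha2+i\,r\sin\frac\alpha2\Big)\in[0,2\pi],
\]
and put $\Theta(W)\coloneqq\Theta(\alpha(W),\rho(x))$. The function $\Theta$ is smooth, with $\Theta(0,r)=0$, $\Theta(\pi,r)=\pi$ and
\begin{equation}\label{eq:dtheta}
\d\Theta=\frac{r}{\cos^2(\alpha/2)+r^2\sin^2(\alpha/2)}\,\big(\d\alpha+\sin\alpha\;\d\log r\big).
\end{equation}
Since $r\le1$, the denominator is at most one, and it is nonincreasing in $\alpha\in[0,\pi]$. So $\Theta(\cdot,r)$ is increasing on $[0,2\pi]$ and convex on $[0,\pi]$. In particular, if $\alpha',\alpha''\ge0$ and $\alpha=\alpha'+\alpha''\le\pi$, then
\begin{equation}\label{eq:super}
\Theta(\alpha',r)+\Theta(\alpha'',r)\le\Theta(\alpha,r)\le\alpha .
\end{equation}

Fix $\lambda\in(0,1)$. We call a wedge \emph{bad} if
\[
\alpha(W)\le\pi\qquad\text{and}\qquad\lambda\int_{I(W)}\Psi\ge\Theta(W).
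\]
The next two lemmas will show that there are no bad wedges.

\begin{lemma}\label{lem:small}
There is $\ell>0$ such that $|I(W)|\ge\ell$ for every bad wedge $W$.
\end{lemma}

\begin{proof}
Suppose that $W_j=(x_j;z_{1,j},z_{2,j})$ are bad and that the arcs $I_j=I(W_j)$ shrink to a point $z$. Passing to a subsequence, we may assume that $x_j\to x$ and $t_j\coloneqq u(x_j)\to t$.

Assume first that $z$ is a corner. Since $z$ is a foot of $x$, \ref{F1} gives $x=z$ and $t=0$. The normal exponential map of each side, extended slightly past the corner, is injective near $(z,0)$. So for large $j$ the two feet lie on different sides, and $\alpha(W_j)$ tends to the exterior angle at $z$, which is positive. Then $\Theta(W_j)$ stays away from zero while $\int_{I_j}\Psi\to0$, a contradiction.

Assume now that $z$ is a smooth point. Then $t\le c(z)$, and $F$ is not injective in any neighbourhood of $(z,t)$. Hence $J(z,t)=0$, and $t=c(z)$ by \ref{F2}. Take a positive orthonormal frame near $x$ whose connection form vanishes at $x$, and let $\vartheta$ be the angle of $T$ in this frame, defined near $(z,t)$. By \eqref{eq:conn},
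\[
\partial_z\vartheta(z,t)=\omega(z,t)=\Psi(z)/\rho(x)>0 .
\]
It follows that
\[
\alpha(W_j)=\vartheta(z_{2,j},t_j)-\vartheta(z_{1,j},t_j)=\big(\Psi(z)/\rho(x)+o(1)\big)|I_j| .
\]
Since $\partial_\alpha\Theta(0,r)=r$, we get $\Theta(W_j)=(\Psi(z)+o(1))|I_j|$. On the other hand, upper semicontinuity gives $\int_{I_j}\Psi\le(\Psi(z)+o(1))|I_j|$. As $\lambda<1$ and $\Psi(z)>0$, the wedge $W_j$ is not bad for large $j$.
\end{proof}

\begin{lemma}\label{lem:descent}
For every bad wedge $W$ there is a bad wedge $W'$ with $|I(W')|<|I(W)|$.
\end{lemma}

\begin{proof}
Write $W=(x;z_1,z_2)$, $I=I(W)$, $\Omega=\Omega(W)$ and $\alpha=\alpha(W)$. Suppose that $x$ has a third foot $z_3$ in the interior of $I$. Its geodesic lies in $\Omega$, so the angles of $(x;z_1,z_3)$ and $(x;z_3,z_2)$ add up to $\alpha$. By \eqref{eq:super}, one of these two wedges is bad. From now on we assume that there is no such foot.

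\smallskip
\emph{Step 1: there are wedges $W_j=(x_j;z_1+a_j,z_2-b_j)$ with $x_j\to x$, $a_j,b_j>0$ and $a_j,b_j\to0$.}

Let $y$ be an interior point of $\Omega$. We claim that a minimizing geodesic from $\Gamma$ to $y$ does not meet $\gamma_1\cup\gamma_2$. If it met $\gamma_i$, it would coincide with $F(z_i,\cdot)$, because minimizing curves have no corners and are normal to $\Gamma$. This is impossible, since $y\notin\gamma_i$ and $F(z_i,\cdot)$ stops minimizing at $x$. Hence all feet of $y$ lie in the interior of $I$.

For small $r>0$, the $h$-circle of radius $r$ around $x$ meets $\Omega$ in an arc $S_r$ from $\gamma_1$ to $\gamma_2$. By \ref{F2}, its endpoints have the unique feet $z_1$ and $z_2$. Fix $0<\eta<|I|/2$, and let $S_r^i$ be the closed set of points of $S_r$ that have a foot in $I$ within arclength $\eta$ of $z_i$, measured along $I$. The only feet of $x$ in $I$ are $z_1$ and $z_2$. So by \ref{F1}, $S_r=S_r^1\cup S_r^2$ when $r$ is small. Both sets are nonempty and $S_r$ is connected, so they have a common point, which cannot be an endpoint of $S_r$. Letting $\eta$ and $r$ tend to zero gives the wedges $W_j$.

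\smallskip
\emph{Step 2: the first variation of $\Theta$.}

Put $\eps_j=a_j+b_j$ and $\tau_j=u(x_j)-u(x)$. In this step $\rho$ and the derivatives of $V$ are evaluated at $x$. Let $\xi_j\in T_xM$ represent $x_j$ in normal coordinates. Expanding $F$ at $(z_1,u(x))$ and at $(z_2,u(x))$ gives
\begin{equation}\label{eq:xi}
\xi_j=\rho^{-1}\tau_jT_1+a_jJ_1\nu_1+O(\eps_j^2+\tau_j^2)=\rho^{-1}\tau_jT_2-b_jJ_2\nu_2+O(\eps_j^2+\tau_j^2).
\end{equation}
Since $T_1\ne T_2$, we obtain $\tau_j=O(\eps_j)$. So both errors are $O(\eps_j^2)$.

Let $\beta=\alpha/2\in(0,\pi/2]$, and let $(e,e^\perp)$ be the positive orthonormal basis with
\[
T_1=\cos\beta\,e-\sin\beta\,e^\perp,\qquad T_2=\cos\beta\,e+\sin\beta\,e^\perp .
\]
Then $\nu_2-\nu_1=2\sin\beta\,e$. By \eqref{eq:xi}, $\langle\xi_j,T_i\rangle=\rho^{-1}\tau_j+O(\eps_j^2)$ for $i=1,2$. Setting $s_j=\langle\xi_j,e\rangle$, we deduce that
\[
\xi_j=s_je+O(\eps_j^2),\qquad\rho^{-1}\tau_j=s_j\cos\beta+O(\eps_j^2).
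\]
In particular,
\begin{equation}\label{eq:drho}
\log\rho(x_j)-\log\rho(x)=-s_jV_e+O(\eps_j^2).
\end{equation}
Next we measure the direction of $T$ in a frame whose connection form vanishes at $x$. Applying \eqref{eq:conn} at $(z_1,u(x))$ and at $(z_2,u(x))$ gives
\begin{equation}\label{eq:dalpha}
\begin{split}
\alpha(W_j)-\alpha&=-\omega_1a_j-\omega_2b_j+\rho^{-1}\tau_j\,(V_{\nu_2}-V_{\nu_1})+O(\eps_j^2)\\
&=-\omega_1a_j-\omega_2b_j+s_jV_e\sin\alpha+O(\eps_j^2).
\end{split}
\end{equation}
When we insert \eqref{eq:drho} and \eqref{eq:dalpha} into \eqref{eq:dtheta}, the terms containing $V_e$ cancel. Since $\rho\,\omega_i=\Psi(z_i)>0$ and $\rho\le1$,
\begin{equation}\label{eq:key}
\Theta(W)-\Theta(W_j)=\frac{\Psi(z_1)a_j+\Psi(z_2)b_j}{\cos^2\beta+\rho^2\sin^2\beta}+O(\eps_j^2)\ge\Psi(z_1)a_j+\Psi(z_2)b_j-O(\eps_j^2).
\end{equation}

\smallskip
\emph{Step 3: $W_j$ is bad for large $j$.}

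By upper semicontinuity,
\[
\int_{I\setminus I(W_j)}\Psi\le\Psi(z_1)a_j+\Psi(z_2)b_j+o(\eps_j).
\]
Since $\lambda<1$ and $\Psi(z_1),\Psi(z_2)>0$, \eqref{eq:key} shows that for large $j$
\[
\Theta(W)-\Theta(W_j)>\lambda\int_{I\setminus I(W_j)}\Psi>0 .
\]
Thus $\Theta(W_j)<\Theta(W)\le\pi$, which forces $\alpha(W_j)<\pi$. Also, because $W$ is bad,
\[
\lambda\int_{I(W_j)}\Psi\ge\Theta(W)-\lambda\int_{I\setminus I(W_j)}\Psi>\Theta(W_j).
\]
So we can take $W'=W_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
Suppose that bad wedges exist, and choose a sequence of them along which $|I(W)|$ tends to its infimum. By Lemma \ref{lem:small}, this infimum lies in $(0,|\Gamma|)$. So along a subsequence the two feet converge to distinct points $z_1,z_2$, and the vertices converge to a point $x$. Both $z_1$ and $z_2$ are feet of $x$, so $x$ is an interior point and $(x;z_1,z_2)$ is a wedge. The angles converge and $\Psi$ is bounded, so this wedge is bad. Its arc has minimal length, which contradicts Lemma \ref{lem:descent}.

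Hence there is no bad wedge for any $\lambda<1$. Letting $\lambda\to1$ and using \eqref{eq:super}, we obtain
\begin{equation}\label{eq:wedge}
\int_{I(W)}\Psi\le\Theta(W)\le\alpha(W)\qquad\text{whenever }\alpha(W)\le\pi .
\end{equation}
Let $x$ be a maximum point of $u$. By \ref{F4} and Carath\'eodory's theorem, $x$ has two or three feet whose geodesics divide $D$ into wedges of angle at most $\pi$. These angles add up to $2\pi$, and the corresponding arcs partition $\Gamma$. Summing \eqref{eq:wedge} gives $\int_\Gamma\Psi\le2\pi$.
\end{proof}

\subsection{Proof of the main results}
To pass from discs to planes we need a convex exhaustion. We obtain it from shortest loops, following the idea of Cohn-Vossen \cite{CV}.

\begin{lemma}\label{lem:exhaust}
Let $(M,g)$ be complete and diffeomorphic to $\R^2$, with $\rho\le1$ and $\Ric_V^1\ge\kappa g$ for a continuous $\kappa>0$. Then every compact subset of $M$ lies in a compact convex disc.
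\end{lemma}

\begin{proof}
Choose closed discs $E\subset{\rm int}\,P$ bounded by geodesic polygons, such that $E$ contains the given compact set and the distance between $\partial E$ and $\partial P$ exceeds the length of $\partial E$. Let $\sigma$ be a $g$-shortest noncontractible closed curve in the annulus $P\setminus{\rm int}\,E$. It is simple, since otherwise it would split into two shorter loops, one of them noncontractible. It is a geodesic polygon that can bend only at vertices of $\partial E$ or $\partial P$.

By minimality, at a corner of $\sigma$ on $\partial E$ the angle on the bounded side is less than $\pi$. At a corner on $\partial P$, the angle on the unbounded side is less than $\pi$. Since $\sigma$ is no longer than $\partial E$, it cannot meet both $\partial E$ and $\partial P$. If it misses $\partial P$, it bounds a convex disc containing $E$, and we are done.

Otherwise the closure $U$ of the unbounded side of $\sigma$ is convex. We show that this is impossible. For $R>0$, the set $U_R=\{x\in U:\ {\rm dist}_g(x,\sigma)\le R\}$ is compact. Put $\delta=\min_{U_1}\rho\kappa>0$ and take $R>1+1/\delta$. Among the curves in $U_R$ from $\sigma$ to $\{{\rm dist}_g(\cdot,\sigma)=R\}$, choose one of least $h$-length. It is a normal $h$-geodesic issuing from a smooth point of $\sigma$. Its $g$-length is at least $R$, and $J>0$ before its endpoint. By \eqref{eq:ode}, the function $y=\Phi/J$ of the $g$-arclength $s$ satisfies
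\[
y(0)=0,\qquad y'=\rho\,Q+\rho^{-1}y^2\ge\rho\kappa+y^2 .
\]
Thus $y(1)\ge\delta$, and $y$ blows up no later than $s=1+1/\delta<R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We normalize $\sup_M\rho=1$. Suppose first that $\partial M=\emptyset$, and lift $g$, $V$ and $\kappa$ to the universal cover $\widetilde M$, which is a plane or a sphere.

If $\widetilde M$ is a plane, Lemma \ref{lem:exhaust} and Proposition \ref{prop:disc} give $\int_{\widetilde M}\kappa\,\d\mu\le2\pi$. Since $\kappa>0$, the covering has finitely many sheets. No nontrivial finite group acts freely on the plane, so $M=\widetilde M$ and \eqref{eq:main} holds.

If $\widetilde M$ is a sphere, it carries a simple closed geodesic by the Lusternik--Schnirelmann theorem (see \cite{Grayson}). This geodesic bounds two convex discs, so $\int_{\widetilde M}\kappa\,\d\mu\le4\pi$. This is \eqref{eq:main} for both the sphere and the projective plane.

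Finally, let $M$ be compact with nonempty boundary. By Proposition \ref{prop:disc}, we only need to show that $M$ is a disc. If it is not, $\widetilde M$ has at least two boundary components. Since $M$ is compact, the least $h$-distance between distinct components is attained. A minimizing curve touches the boundary only at its ends, so it is an $h$-geodesic orthogonal to the boundary. But the second variation \eqref{eq:second} with $\phi=1$ is negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bishop}]
For $n=1$ the manifold is the Euclidean line, where \eqref{eq:gauss} was noted in the introduction. For $n=2$ we may assume that $\rho$ is bounded, since otherwise there is nothing to prove. We have $\Ric^1_V\ge\Ric+\Hess V\ge Kg$, so Theorem \ref{thm:main} applies with $\kappa=K$ and $\chi(M)=1$. The failure for $n\ge3$ is shown in Example 2 below.
\end{proof}

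\subsection{Optimality}\label{sec:opt}
With $V=0$ and $\kappa=\cK$, equality holds in \eqref{eq:main} for round spheres, projective planes and hemispheres. The examples below give further equality cases, and show that neither the dimension restriction nor the positivity of $\kappa$ can be removed.

\medskip
\noindent\textsc{Example 1} (extremal planes).
Let $g=\d r^2+a(r)^2\d\theta^2$ be a smooth complete metric on $\R^2$. Assume that its curvature $\cK=-a''/a$ is compactly supported and nonincreasing in $r$, that $0\le\cK\le K$, and that $\inf a'>0$. Define $V$ by
\[
V(0)=0,\qquad V'=qa,\qquad q\coloneqq\frac{K-\cK}{a'} .
\]
The function $q$ is nonnegative and nondecreasing. The tangential and radial eigenvalues of $\Ric+\Hess V$ are
\[
\cK+V'a'/a=K\qquad\text{and}\qquad\cK+V''=K+q'a\ge K .
\]
So $\CD(K,\infty)$ holds, and $\sup\rho=1$. Moreover $(a'\rho)'=-Ka\rho$, so for every $R>0$
\[
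K\mu(\{r\le R\})+\int_{\{r=R\}}k\rho\,\d s=2\pi\big(1-a'(R)\rho(R)\big)+2\pi a'(R)\rho(R)=2\pi .
\]
Every centred disc is therefore an equality case of \eqref{eq:main}. Since $V\to\infty$, we also get $\mu(M)=2\pi/K$. The choice $\cK=0$ gives the Gaussian plane.

\medskip
\noindent\textsc{Example 2} (dimension $n\ge3$).
By scaling, we take $K=1$. Fix $0<r_0<r_1<\pi/\sqrt2$. Let $a$ be a smooth concave function on $[0,\infty)$ with $a(r)=\sqrt2\sin(r/\sqrt2)$ on $[0,r_1]$ and $m\coloneqq\inf a'>0$. The metric $g=\d r^2+a^2g_{\mathbb S^2}$ on $\R^3$ is complete, has nonnegative sectional curvature, and satisfies $\Ric=g$ on $\{r\le r_1\}$.

Choose a smooth convex function $V(r)$ that vanishes on $[0,r_0]$ and satisfies $V''\ge1$ and $V'\ge r/m$ on $[r_1,\infty)$. The eigenvalues $V''$ and $V'a'/a$ of $\Hess V$ are nonnegative. They are at least one for $r\ge r_1$, because $a\le r$. Hence $\CD(1,\infty)$ holds, and $\sup\rho=1$.

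The mass is at least the volume of $\{r\le r_0\}$. As $r_0\to\pi/\sqrt2$, this volume tends to that of a hemisphere of radius $\sqrt2$, namely
\[
2^{3/2}\pi^2=\sqrt\pi\,(2\pi)^{3/2}>(2\pi)^{3/2}.
\]
So \eqref{eq:gauss} fails for $n=3$. Taking products with Gaussian lines, it fails for every $n\ge3$.

\medskip
\noindent\textsc{Example 3} (curvature of variable sign).
Build a smooth sphere from a central body, $p$ flat cylinders of length $L$ attached to it, and $p$ caps closing the cylinders. Let $V=0$ on the caps and $V=C$ on the body. On each cylinder, let $V=Cf(s/L)$, where $s$ is the distance from the cap and $f:[0,1]\to[0,1]$ is a fixed smooth function equal to $0$ near $0$ and to $1$ near $1$.

Let $\kappa$ be the least eigenvalue of $\Ric^1_V$. By Gauss--Bonnet, each cap contributes $2\pi$ to $\int\kappa\,\d\mu$, and the body contributes $2\pi(2-p)e^{-C}$. For fixed $C$, the cylinders contribute $O(1/L)$. Letting first $L\to\infty$ and then $C\to\infty$, the integral tends to $2\pi p$, while $\sup\rho=1$. So without a sign condition on $\kappa$, no bound of the form \eqref{eq:main} can hold.

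\medskip
\noindent\textbf{Notation.} We write $\d A$ and $\d s$ for the area and length elements of $g$, and $|I|$ for the $g$-length of an arc $I$. The geodesic curvature $k$ of a boundary is taken with respect to the inward normal, and $\chi$ is the Euler characteristic. For a vector $v$, we write $V_v=\d V(v)$.

\end{document}
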